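\documentclass{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\sS}{{\mathcal S}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\sm}{\smallsetminus}

\begin{document}
\title[The absolute order is Cohen-Macaulay: a short proof]
{A short proof that the absolute order on the symmetric group is
homotopy Cohen-Macaulay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \textit{Mathematics Subject Classification.} Primary 06A11;
Secondary 05A15, 05E45, 20F55.}

\begin{abstract}
The absolute order on the symmetric group is the partial order defined by
word length with respect to all transpositions. Athanasiadis and
Kallipoliti proved that it is homotopy Cohen-Macaulay. A short proof of
this theorem is given, by a direct induction on intervals in which the
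largest letter is erased from its cycle. The proof needs no shellability,
constructibility or fiber theorem, and no description of the order by
noncrossing cycles. The known formula for the Euler characteristic is
recovered along the way.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $\sS_n$ be the group of permutations of $\{1,2,\dots,n\}$, with
identity $e$. The \emph{absolute length} $\ell(w)$ of $w \in \sS_n$ is the
least number of transpositions with product $w$. It equals $n$ minus the
number of cycles of $w$, fixed points included. The \emph{absolute order}
is given by
\[ u \preceq v \quad \Longleftrightarrow \quad
\ell(u) + \ell(u^{-1}v) = \ell(v). \]
The resulting poset $P_n$ is graded by $\ell$, its least element is $e$
and its maximal elements are the $n$-cycles. We write
$\bar{P}_n = P_n \sm \{e\}$.

This order, which makes sense for every finite Coxeter group
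\cite[Section 2.4]{Ar2}, owes much of its interest to its closed
intervals. The interval from $e$ to an $n$-cycle is the lattice of
noncrossing partitions, which is shellable \cite[Example 2.9]{Bj1} and
which Brady \cite{Br} used to build classifying spaces for braid groups.
Reiner and Athanasiadis asked about the topology of the whole poset; see
\cite[Problem 3.1]{Ar1} and \cite[Problem 3.3.7]{Wa}. For the symmetric
group, Athanasiadis and Kallipoliti gave the following answers.

\begin{theorem}[{\cite[Theorem 1.1]{AK}}]
\label{thm1}
For every $n \ge 1$, the order complex of $\bar{P}_n$ is homotopy
Cohen-Macaulay. Hence it is Cohen-Macaulay over $\ZZ$ and has the homotopy
type of a wedge of spheres of dimension $n-2$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{AK}}]
\label{thm2}
Let $b_n = (-1)^n \tilde{\chi}(\bar{P}_n)$ be the number of these spheres
and let $C = C(z)$ be the Catalan series, defined by $C = 1 + zC^2$. Then
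\[ \sum_{n \ge 1} b_n \frac{z^n}{n!} \ = \ 1 - C \exp(-2zC). \]
\end{theorem}

We know of two earlier proofs of Theorem \ref{thm1}. The one in \cite{AK}
develops a theory of strongly constructible posets and applies it, through
a triple induction, to a family of order ideals of $P_n$. The second, due
to Kallipoliti \cite[Section 4]{Ka}, is the closest to ours. It uses the
map $\pi: P_n \to P_{n-1}$ which erases the letter $n$, and applies
Quillen's fiber theorem \cite[Corollary 9.7]{Q2} to a map from $P_n$ onto
the product of $P_{n-1}$ with a two-element chain. A separate argument is
then required to show that the fibers are homotopy Cohen-Macaulay. Both
proofs rely on Brady's description of $\preceq$ in terms of noncrossing
cycles.

The purpose of this paper is to give a simpler proof. We keep the map
$\pi$, but have no need to study its fibers. The new step is to translate
an open interval down to the identity \emph{before} applying $\pi$. The
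interval then becomes an order ideal of $\bar{P}_n$. Once the
transpositions $(i \ n)$ are removed, $\pi$ retracts this ideal into
$\sS_{n-1}$, and the link of each removed transposition is a shorter
interval. Thus the induction never leaves the class of intervals. The
scheme of removing vertices with highly connected links and retracting the
rest is classical: compare Quillen's proof of the Solomon-Tits theorem
\cite{Q1} and the link arguments of \cite[Section 2]{HV}.

Section \ref{sec:pre} recalls the topological background and Section
\ref{sec:order} derives two lemmas from the definition of $\preceq$.
Theorem \ref{thm1} is proved in Section \ref{proof1}. Section
\ref{proof2}, on which that proof does not depend, reads Theorem
\ref{thm2} off the same decomposition.

\section{Preliminaries}
\label{sec:pre}

Posets are finite, and topological terms applied to a poset $Q$ refer to
its order complex $\Delta(Q)$, the simplicial complex of chains of $Q$.
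For $k \ge -1$, a space is \emph{$k$-connected} if it is nonempty and every
map to it from a sphere $\Sph^i$ with $0 \le i \le k$ is null-homotopic.
Every space is $(-2)$-connected. A $d$-dimensional complex is
\emph{spherical} if it is $(d-1)$-connected or, equivalently, homotopy
equivalent to a wedge of $d$-spheres. A complex is \emph{homotopy
Cohen-Macaulay} if the link of every face, the empty face included, is
spherical.

We use two standard facts; see \cite[Sections 1 and 8]{Q2} or
\cite[Sections 9 and 10]{Bj2}.
\begin{enumerate}
\item[(A)] Order-preserving maps $f, g: Q \to Q'$ with $f(x) \le g(x)$ for
all $x$ are homotopic. In particular, a poset with a greatest element is
contractible.
\item[(B)] A join of spherical complexes is spherical.
\end{enumerate}
The next lemma is also standard. We include its proof.

\begin{lemma}
\label{lem:cone}
Let $k \ge 0$ and let $A$ be a set of minimal elements of a poset $Q$, such
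that $Q_{>a}$ is $(k-1)$-connected for all $a \in A$. Then every map
$\Sph^i \to \Delta(Q)$ with $0 \le i \le k$ is homotopic to a map into
$\Delta(Q \sm A)$.
\end{lemma}

\begin{proof}
No chain contains two elements of $A$, so $\Delta(Q)$ arises from
$\Delta(Q \sm A)$ by attaching a cone over $L_a = \Delta(Q_{>a})$ for each
$a \in A$. Since $L_a$ is $(k-1)$-connected, its identity map extends,
simplex by simplex, to a retraction onto $L_a$ of the union of $L_a$ with
the $k$-skeleton of the cone. Since the cone is contractible, this
retraction is homotopic in the cone to the inclusion, relative to $L_a$.
Together these homotopies push the $k$-skeleton of $\Delta(Q)$ into
$\Delta(Q \sm A)$. The result follows by cellular approximation.
\end{proof}

\section{Translation and deletion}
\label{sec:order}

Permutations are composed from right to left. We use freely that $\ell$ is
subadditive and invariant under inversion and conjugation; in particular,
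$\ell(xy) = \ell(yx)$. Let $\hat{P}_n$ be $P_n$ with a greatest element
$\hat{1}$ adjoined, and set $\ell(\hat{1}) = n$. Since $\hat{P}_n$ is
graded, an open interval $(u,v)$ of $\hat{P}_n$ has dimension
$\ell(v) - \ell(u) - 2$. For $u \prec v$ in $\hat{P}_n$ we define
\[ Q_n(u,v) \ = \ \{ x \in \sS_n : \, u \prec ux \prec v \}, \]
with the order induced from $P_n$. The following lemma is well known for
$v \ne \hat{1}$; see \cite[Section 2]{Ka}.

\begin{lemma}
\label{lem:translate}
The set $Q_n(u,v)$ is an order ideal of $\bar{P}_n$, and $x \mapsto ux$ is
an isomorphism from it to the interval $(u,v)$. If $v \ne \hat{1}$, then
$Q_n(u,v) = (e, u^{-1}v)$.
\end{lemma}

\begin{proof}
For $x, y \in \sS_n$, subadditivity shows that both
$\ell(ux) + \ell(x^{-1}y)$ and $\ell(u) + \ell(y)$ lie between $\ell(uy)$
and $\ell(u) + \ell(x) + \ell(x^{-1}y)$. Therefore
\[ u \preceq ux \preceq uy \quad \Longleftrightarrow \quad
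u \preceq uy \ \text{ and } \ x \preceq y, \]
as each side says that these two bounds coincide. Taking $y \in Q_n(u,v)$
gives the first two claims, and taking $y = u^{-1}v$ gives the last.
\end{proof}

For $n \ge 2$ we identify $\sS_{n-1}$ with the stabilizer of $n$. This
preserves $\ell$, so $P_{n-1}$ is an induced subposet of $P_n$. If
$y \in \sS_{n-1}$ and $i < n$, then $y \, (i \ n)$ is obtained from $y$ by
inserting $n$ into the cycle of $i$, just after $i$. Hence
\begin{equation}
\label{eq:insert}
\ell(y \, (i \ n)) \ = \ \ell(y) + 1.
\end{equation}
Every $w \in \sS_n$ factors uniquely as $w = \pi(w) \tau$, where
$\pi(w) \in \sS_{n-1}$ and $\tau$ is either $e$ or a transposition
$(i \ n)$. Thus $\pi$ erases $n$ from its cycle. Part (iii) of the next
lemma appears in \cite[Section 2]{Ka}, with a different proof.

\begin{lemma}
\label{lem:delete}
Let $w \in \sS_n$ and $x \in \sS_{n-1}$.
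\begin{enumerate}
\item[(i)] $x \preceq w$ if and only if $x \preceq \pi(w)$.
\item[(ii)] $w \preceq wx$ if and only if $\pi(w) \preceq \pi(w) x$.
\item[(iii)] $\pi(w) \preceq w$, and the map $\pi$ is order-preserving.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{eq:insert}) we have $\ell(yw) = \ell(y \pi(w)) + \ell(\tau)$ for
all $y \in \sS_{n-1}$. So the difference $\ell(yw) - \ell(w)$ is unchanged
when $w$ is replaced by $\pi(w)$. This proves (i) and (ii), because
$x \preceq w$ means $\ell(x^{-1}w) - \ell(w) = -\ell(x)$ and $w \preceq wx$
means $\ell(xw) - \ell(w) = \ell(x)$. Taking $x = \pi(w)$ in (i) gives
$\pi(w) \preceq w$. Finally, if $w \preceq w'$, then $\pi(w) \preceq w'$
and hence $\pi(w) \preceq \pi(w')$ by (i).
\end{proof}

\section{Proof of Theorem \ref{thm1}}
\label{proof1}

\begin{proposition}
\label{prop:main}
Every open interval $(u,v)$ of $\hat{P}_n$ is spherical.
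\end{proposition}

\begin{proof}
We use induction on $n$ and, for fixed $n$, on the dimension $d$ of the
interval. Complexes of dimension at most zero are spherical, so let
$d \ge 1$; then $n \ge 3$. Put
\[ Q = Q_n(u,v), \qquad A = Q \cap \{ (i \ n) : \, i < n \}, \qquad
R = Q \cap \sS_{n-1}. \]
By Lemma \ref{lem:translate}, we must show that every map
$f: \Sph^i \to \Delta(Q)$ with $0 \le i \le d-1$ is null-homotopic.

Each $t \in A$ is minimal in $Q$, and $Q_{\succ t}$ is isomorphic to the
interval $(ut, v)$, which is $(d-2)$-connected by induction on $d$. By
Lemma \ref{lem:cone}, we may assume that $f$ maps into $\Delta(Q \sm A)$.
For $x \in Q \sm A$ we have $e \ne \pi(x) \preceq x$, so $\pi(x) \in R$
because $Q$ is an ideal of $\bar{P}_n$. By Lemma \ref{lem:delete} (iii) and
(A), the identity map of $Q \sm A$ is homotopic to $\pi$. We may therefore
assume that $f$ maps into $\Delta(R)$. It now suffices to check that $R$ is
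$(d-1)$-connected or that the inclusion of $R$ in $Q$ is null-homotopic.

\smallskip
\noindent \emph{Case 1: $v \ne \hat{1}$.} Here $Q = (e,w)$, where
$w = u^{-1}v$ has length $d+2$. If $w$ fixes $n$, then $R$ is the
$d$-dimensional interval $(e,w)$ of $P_{n-1}$, and induction on $n$
applies. If $w$ moves $n$, then $e \prec \pi(w) \prec w$. By Lemma
\ref{lem:delete} (i), $\pi(w)$ is the greatest element of $R$, so $R$ is
contractible.

\smallskip
\noindent \emph{Case 2: $v = \hat{1}$.} Here
$R = Q_{n-1}(\pi(u), \hat{1})$ by Lemma \ref{lem:delete} (ii). If $u$ moves
$n$, then $R$ has dimension $(n-1) - (\ell(u)-1) - 2 = d$, and induction on
$n$ applies. If $u$ fixes $n$, let $t = (1 \ n)$. For $x \in R$, equation
(\ref{eq:insert}) gives $u \prec ut$ and $u \prec ux \prec uxt$, so $t$ and
$xt$ lie in $Q$. The same equation and the invariance of $\ell$ under
conjugation show that $x \mapsto xt$ is order-preserving on $R$ and that
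\[ x \ \preceq \ xt \ \succeq \ t. \]
By (A), the inclusion of $R$ in $Q$ is homotopic to the constant map with
value $t$.
\end{proof}

\noindent \emph{Proof of Theorem \ref{thm1}.} The link of a chain
$x_1 \prec \cdots \prec x_k$ in $\Delta(\bar{P}_n)$ is the join of the order
complexes of the intervals $(e,x_1), (x_1,x_2), \dots, (x_k,\hat{1})$. It
is spherical by Proposition \ref{prop:main} and (B). In particular, the
reduced integral homology of each link vanishes below its top dimension.
The empty chain gives $\bar{P}_n = (e,\hat{1})$ itself, of dimension $n-2$.
\qed

\section{Proof of Theorem \ref{thm2}}
\label{proof2}

For $p \ge 1$ and $k \ge 0$, let $n = p+k$ and let $u \in \sS_n$ be the
$p$-cycle on the letters $k+1,\dots,n$, taken in this order. Set
$Q = Q_n(u,\hat{1})$ and $h(p,k) = (-1)^{k-1} \tilde{\chi}(Q)$, so that
$b_n = h(1,n-1)$. Conjugation is an automorphism of $P_n$, so any other
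permutation of the same cycle type gives the same number. We also set
$h(0,0) = 1$ and $h(0,k) = -b_k$ for $k \ge 1$.

\medskip
\noindent \emph{Proof of Theorem \ref{thm2}.} Let $n \ge 2$ and define $A$
and $R$ as in Section \ref{proof1}. As there, $\pi$ is a homotopy
equivalence from $Q \sm A$ to $R = Q_{n-1}(\pi(u),\hat{1})$. Sorting the
chains of $Q$ by their intersection with $A$, we get
\[ \tilde{\chi}(Q) \ = \ \tilde{\chi}(R) - \sum_{t \in A}
\tilde{\chi}(Q_n(ut,\hat{1})). \]
The set $A$ consists of the transpositions $t = (i \ n)$ with $i \le k$,
and each $ut$ is a $(p+1)$-cycle. Moreover, $\pi(u)$ is a $(p-1)$-cycle if
$p \ge 2$, while $R = \bar{P}_k$ if $p = 1$. Hence
\[ h(p,k) \ = \ h(p-1,k) + k \, h(p+1,k-1) \qquad (p \ge 1), \]
where the last term is absent for $k=0$. This also holds for $n=1$.

In terms of $H_p = \sum_{k \ge 0} h(p,k) z^k/k!$, the recurrence reads
$H_p = H_{p-1} + zH_{p+1}$. It determines every $H_p$ from $H_0$, by
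induction on $k$ and then on $p$. The series $C^p H_0$ satisfy it, so
$H_p = C^p H_0$. Since $H_0 = 1 - \sum_{n \ge 1} b_n z^n/n!$, we have
$H_0' = -H_1 = -CH_0$. Finally, $D = zC$ satisfies $C = 1/(1-D)$ and
$D = z + D^2$, so that $D' = 1/(1-2D)$ and
\[ (\log C - 2D)' \ = \ \left( \frac{1}{1-D} - 2 \right) \frac{1}{1-2D}
\ = \ -C. \]
Thus $H_0$ and $C \exp(-2D)$ have the same logarithmic derivative and the
same constant term, and so they are equal. \qed

\medskip
The recurrence gives $b_n = 1, 0, 2, 16, 192$ for $n = 1,\dots,5$, in
agreement with the values tabulated in \cite{AK}.

\end{document}
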